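\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newcommand{\OPT}{\mathrm{OPT}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{A Short Proof of the Approximation Scheme for\\ Circle Bin Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miyazawa, Pedrosa, Schouery, Sviridenko and Wakabayashi proved that, for every
fixed $\varepsilon>0$, a set of circles can be packed into at most
$(1+\varepsilon)\OPT+2$ rectangular bins whose height is stretched by a factor
$1+\gamma$, in time polynomial in the input size and in $\log 1/\gamma$. We give
a short proof of this theorem, for bins of every aspect ratio, and lower the
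bound to $\lceil(1+\varepsilon)\OPT\rceil$.

The original proof and its successors set aside the items of medium size, and
then rearrange an optimal solution until it follows a hierarchy of grids. We
need neither step. The analysis compares two area counts, both taken at the
scale at which the algorithm opens its last bin. The only result used without
proof is Tarski's quantifier elimination.
\end{abstract}

\section{Introduction}

An instance $(\mathcal{C},w,h)$ of the \emph{circle bin packing problem}
consists of positive rationals $w$ and $h$, and a set
$\mathcal{C}=\{1,\dots,n\}$ of circles with positive rational radii
$r_i\le\min\{w,h\}/2$. All numbers are written in binary, and by a circle we
mean an open disk. A packing places the circles, pairwise disjoint, inside bins
of width $w$ and height $h$. The least possible number of bins, when the centers
may have arbitrary real coordinates, is denoted by
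$\OPT_{w\times h}(\mathcal{C})$.

Deciding whether a single square bin suffices is NP-hard~\cite{DemaineFL10}. One
therefore looks for an \emph{asymptotic polynomial-time approximation scheme}
(APTAS): for each fixed $\varepsilon>0$, a polynomial-time algorithm that uses
at most $(1+\varepsilon)\OPT_{w\times h}(\mathcal{C})+O(1)$ bins. The main
theorem of Miyazawa~\emph{et~al.}~\cite[Theorem~2]{MiyazawaPSSW16} gives such a
scheme, with additive term~$2$. So that the centers can be rational, the output
uses bins of size $w\times(1+\gamma)h$. The number $\gamma>0$ belongs to the
input, and may be exponentially small.

\subsection{Our results and techniques}

We give a simpler proof of that theorem. For every fixed $\varepsilon>0$, and
with no restriction on $w$ and~$h$, we pack $\mathcal{C}$ into at most
$\lceil(1+\varepsilon)\OPT_{w\times h}(\mathcal{C})\rceil$ bins of size
$w\times(1+\gamma)h$, in time polynomial in the size of the instance and in
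$\log1/\gamma$. The APTAS for circle strip packing follows.

The outline of the algorithm is taken from~\cite{MiyazawaPSSW16}. The circles
are divided by radius into levels. Each level is packed into cells of a matching
size, and these cells go into the space that the larger circles left free. Our
contribution lies in the following three points.

\emph{No structured optimal solution.} The core of the original
proof~\cite[Section~4.2.2]{MiyazawaPSSW16} makes an optimal packing respect the
grids of all levels at once. Since the number of levels is unbounded, it has to
recycle the space vacated at one level in order to repair the next. We observe
that only one level has to be compared with the optimum, namely the one that
opens the last bin. For this, we lay one grid over an optimal packing and count
the tiles that contain a center (Lemma~\ref{lemma:lower}). The optimal packing
is never modified.

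\emph{No medium circles.} Consecutive levels need not be separated by a gap. A
circle may waste much more than its own area when its radius is just above the
boundary between two levels. However, the waste decays geometrically as the
boundary moves away, so it is small on average over the position of the
boundaries (Lemma~\ref{lemma:shift}). Thus every circle belongs to a level, and
there are no leftovers to be packed by a second algorithm.

\emph{No special cases for the bin.} The width and the height of a cell are
obtained from $w$ and $h$ independently. This removes the separate reduction for
elongated bins, as well as the assumptions on $h/w$ made in the original
algorithm.

The packing of a single level uses known ideas, and we prove it in full. Here
there is a smaller saving: Tarski's theorem and bisection replace the algorithm
of Grigor'ev and Vorobjov~\cite{GrigorevV88} for sampling points of
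semi-algebraic sets.

\subsection{Related works}

Fernandez de la Vega and Lueker~\cite{FernandezdelaVegaL81} gave the first APTAS
for one-dimensional bin packing. We use their linear grouping. Our analysis also
extends their observation that either the small items open no bin, or almost all
bins are almost full. Bansal~\emph{et~al.}~\cite{BansalCKS06} obtained an APTAS
for cubes, where small items can still fill space almost perfectly. Small
circles of equal size cannot, and so we measure the last level by the cells that
it needs, and only the earlier levels by their area.

Besides the outline of the algorithm, we take three ideas from
Miyazawa~\emph{et~al.}~\cite{MiyazawaPSSW16}: testing feasibility algebraically,
removing small overlaps by lifting the circles in order of height, and bounding
the waste around a circle by an annulus. Averaging over the position of the
boundaries is a form of the shifting technique~\cite{HochbaumM85}. Subdividing
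free space only on demand is familiar from online packing~\cite{EpsteinS05}.

Later schemes cover more general items and objectives.
Chagas~\emph{et~al.}~\cite{ChagasDM24} combine the structure theorem
of~\cite{MiyazawaPSSW16} with configuration integer programs, for several
packing problems with fat objects. Acharya~\emph{et~al.}~\cite{AcharyaBGKMW24}
treat the knapsack problem by dynamic programming over a hierarchical grid. They
also test feasibility with centers confined to small boxes, as we do in
Section~\ref{sec:algebraic}. Recently,
Dell'Arriva~\emph{et~al.}~\cite{DellArrivaSM26} gave an APTAS without
augmentation for classes of polygonal regions, obtaining a structured packing
from randomly shifted grids and three rounds of deletions. Each of these works
separates medium items and relies on a packing that is structured at all levels.
We know of no earlier proof of the theorem that avoids either step.

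\paragraph{Organization}
Section~\ref{sec:algebraic} packs a constant number of circles into one bin, and
Section~\ref{sec:large} packs any number of large circles.
Section~\ref{sec:aptas} contains the algorithm for general instances and its
analysis. Section~\ref{sec:conclusion} closes with some remarks.

\section{Packing a Few Circles Through Quantifier Elimination}
\label{sec:algebraic}

Tarski's theorem~\cite{Tarski51} states that, from any first-order formula in
the language of ordered rings, one can compute a formula without quantifiers
that is equivalent to it over the reals. The new formula is a Boolean
combination of polynomial inequalities in the free variables, with integer
coefficients. In particular, a \emph{fixed} first-order formula can be evaluated
at rational values of its free variables in polynomial time.

From now on $\gamma\le1$ is a power of two, which we may assume by decreasing
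it. ``Polynomial'' means polynomial in the size of the instance and in
$\log 1/\gamma$.

\begin{lemma}\label{lemma:few}
Fix a positive integer $M$. Given an instance $(\mathcal{C},w,h)$ with $n\le M$
circles, we can decide in polynomial time whether $\mathcal{C}$ fits in one bin
of size $w\times h$. If it does, we can find in polynomial time a packing with
rational centers into one bin of size $w\times(1+\gamma)h$.
\end{lemma}

\begin{proof}
For closed intervals $X_1,Y_1,\dots,X_n,Y_n$, consider the statement that there
are reals $x_i^*\in X_i$ and $y_i^*\in Y_i$ such that
\begin{equation}\label{eq:disjoint}
(x_i^*-x_j^*)^2+(y_i^*-y_j^*)^2\ge(r_i+r_j)^2\qquad\text{for all } i<j.
\end{equation}
For each $n\le M$, this is a fixed formula whose free variables are the radii
and the endpoints of the intervals, so we can evaluate it in polynomial time.
The circles fit in the bin exactly when it holds for $X_i=[r_i,w-r_i]$ and
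$Y_i=[r_i,h-r_i]$.

Suppose that they fit, and let $\eta=\gamma h/M$ and $\alpha=\eta^2/(2(w+h))$.
While some interval is longer than $\alpha$, replace it by one of its halves for
which the statement remains true. This takes polynomially many evaluations. Let
$x_i$ and $y_i$ be the lower endpoints of the final intervals, and compare them
with a solution of~\eqref{eq:disjoint} in these intervals. The difference
$x_i-x_j$ is within $\alpha$ of $x_i^*-x_j^*$, and $|x_i^*-x_j^*|\le w$, so
$(x_i-x_j)^2\ge(x_i^*-x_j^*)^2-2\alpha w$. Adding the analogous bound for the
second coordinate gives
\[
(x_i-x_j)^2+(y_i-y_j)^2\ge(r_i+r_j)^2-\eta^2 .
\]
Renumber the circles so that $y_1\le\dots\le y_n$, and center circle $i$ at
$(x_i,\,y_i+i\eta)$. The vertical distance between any two centers grows by at
least $\eta$, so its square grows by at least $\eta^2$, and the circles are
disjoint. No circle rises by more than $M\eta=\gamma h$, so all of them lie in
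the stretched bin.
\end{proof}

\section{Bin Packing of Large Circles}\label{sec:large}

When every circle covers a constant fraction of a bin, linear grouping applies
as it does in one dimension.

\begin{lemma}\label{lemma:large}
Fix positive integers $k$ and $M$. Given an instance $(\mathcal{C},w,h)$ in
which every circle has area at least $wh/M$, we can find in polynomial time a
packing with rational centers into at most
$(1+1/k)\OPT_{w\times h}(\mathcal{C})$ bins of size $w\times(1+\gamma)h$.
\end{lemma}

\begin{proof}
Assume that $n\ge1$ and $r_1\ge\dots\ge r_n$, and let $q=\lceil n/(kM)\rceil$.
Give each of the first $q-1$ circles its own bin. Since a bin of size
$w\times h$ holds at most $M$ circles,
\[
q-1<n/(kM)\le\OPT_{w\times h}(\mathcal{C})/k .
\]
Let $\mathcal{C}'$ consist of the circles $i\ge q$, with the new radii
$r'_i=r_{q\lfloor i/q\rfloor}$. Then $r_i\le r'_i\le r_{i-q+1}$. By the first
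inequality, a packing of $\mathcal{C}'$ gives a packing of the remaining
circles. By the second,
$\OPT_{w\times h}(\mathcal{C}')\le\OPT_{w\times h}(\mathcal{C})$.

There are at most $n/q\le kM$ distinct radii in $\mathcal{C}'$. Viewed as a
multiset of radii, it thus has at most $(n+1)^{kM}$ submultisets. For each
nonempty submultiset $A$,
\[
\OPT_{w\times h}(A)=1+\min_B\OPT_{w\times h}(A\setminus B),
\]
where $B$ ranges over the nonempty submultisets of $A$ that have at most $M$
circles and fit in one bin. Lemma~\ref{lemma:few} recognizes these. Dynamic
programming therefore finds an optimal partition of $\mathcal{C}'$ into bins in
polynomial time, and Lemma~\ref{lemma:few} packs each part.
\end{proof}

\section{An Asymptotic PTAS for Circles of All Sizes}\label{sec:aptas}

We now take an arbitrary instance $(\mathcal{C},w,h)$ with $n\ge1$, and write
$\OPT$ for $\OPT_{w\times h}(\mathcal{C})$. The levels are handled from the
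largest circles to the smallest. Each is packed into cells by
Lemma~\ref{lemma:large}, and a bin is opened only when no free rectangle is
left for the next cell.

\subsection{The algorithm}

\noindent\textbf{Algorithm 1} \emph{Packing level by level}

\smallskip\noindent
The parameters are an integer $k\ge5$ and a \emph{shift} $s\in\{0,\dots,K-1\}$,
where $K=8k^9$.

\begin{enumerate}\itemsep=2pt
\item For $j\ge0$, let $t_j=k^{s-jK}w$, and let \emph{level} $j$ be the set
$S_j=\{i\in\mathcal{C}: t_{j+1}<r_i\le t_j\}$. Let $J$ be the index of the last
nonempty level.

\item Let $w_j$ be the largest of the numbers $w,w/k,w/k^2,\dots$ that is at
most $k^3t_j$. Let $h_j$ be the largest of $h,h/k,h/k^2,\dots$ that is at most
$k^3t_j$. A \emph{$j$-cell} is a rectangle of size $w_j\times(1+\gamma)h_j$.

\item Start with no open bin, and with $F=U=\emptyset$. For $j=0,\dots,J$:
\begin{enumerate}
\item\label{step:pack} Apply Lemma~\ref{lemma:large} to $(S_j,w_j,h_j)$, packing
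$S_j$ into a set $P_j$ of nonempty $j$-cells.

\item\label{step:place} For each $B\in P_j$:
\begin{itemize}
\item If $F$ is empty, open a bin of size $w\times(1+\gamma)h$ and add it to
$F$.
\item Remove any rectangle $R$ from $F$. While $R$ is wider than a $j$-cell, cut
it into $k$ equal columns, keep one as $R$, and add the others to $F$. Do the
same with rows while $R$ is taller than a $j$-cell.
\item Fill $R$ with the circles of $B$, by translation.
\end{itemize}

\item\label{step:cut} Cut every $j$-cell filled in step~\ref{step:place} into
$(j+1)$-cells. Add those that meet a circle to $U$, and the others to $F$.
\end{enumerate}
\end{enumerate}

Thus $F$ holds the free rectangles, and $U$ holds the cells that will not be
used again. Since $t_0\ge w$, every circle belongs to a level. The following
properties are immediate from step~2, and they also hold for the heights.
\begin{enumerate}\itemsep=0pt
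\item[(P1)] $w_j\le k^3t_j$. Hence a $j$-cell has diameter at most
$3k^3t_j\le k^4t_j$.
\item[(P2)] Either $w_j=w$, or else $k$ divides $w/w_j$ and
$w_j>k^2t_j\ge2(k+1)t_j$.
\item[(P3)] The ratio $w_j/w_{j+1}$ is one of $1,k,\dots,k^K$.
\end{enumerate}

Let us check that the steps are well defined. By~(P2), each circle $i\in S_j$
fits in a rectangle of size $w_j\times h_j$. By~(P1),
$w_jh_j\le k^6t_j^2<k^{2K+6}r_i^2$. So Lemma~\ref{lemma:large} applies with the
constant $M=k^{2K+6}$, and
\begin{equation}\label{eq:level}
|P_j|\le(1+1/k)\,\OPT_{w_j\times h_j}(S_j).
\end{equation}
By~(P3), step~\ref{step:cut} is possible. Also by~(P3), during
step~\ref{step:place} every rectangle of $F$ has size
$k^aw_j\times k^b(1+\gamma)h_j$ for some integers $a,b\ge0$, so the cutting of
$R$ ends with a $j$-cell.

The algorithm only ever subdivides rectangles. Hence, before each $B\in P_j$ is
processed, \emph{the open bins are tiled by the rectangles of $F$, the cells of
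$U$, and the $j$-cells filled so far}. No rectangle of $F$ meets a circle, so
the output is a packing of $\mathcal{C}$.

\subsection{Analysis}

We count area twice, once in the output and once in an optimal packing. In the
first count a circle is replaced by a larger one, and in the second by a smaller
one.

\begin{definition}
The \emph{margin} of a circle $i\in S_\ell$ is $\delta_i=k^4t_{\ell+1}$. Its
\emph{outer} and \emph{inner circles} are concentric with it, and have radii
$r_i+\delta_i$ and $\max\{r_i-\delta_i,0\}$. Their areas are denoted by $A_i^+$
and~$A_i^-$. We also write $L_j=S_0\cup\dots\cup S_{j-1}$.
\end{definition}

\subsubsection{Bounding the area used by the algorithm}

\begin{lemma}\label{lemma:upper}
If Algorithm~1 opens $m$ bins, the last one in iteration $j$, then
\[
(m-1)\,wh<|P_j|\,w_jh_j+\sum_{i\in L_j}A_i^+ .
\]
\end{lemma}

\begin{proof}
Just before the last bin is opened, $F$ is empty. So the first $m-1$ bins are
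tiled by the cells of $U$ and by fewer than $|P_j|$ filled $j$-cells. A cell of
$U$ was added in some iteration $\ell<j$. It is an $(\ell+1)$-cell that meets a
circle $i\in S_\ell$, and by~(P1) its diameter is at most $\delta_i$. It
therefore lies in the outer circle of $i$. Hence
\[
(m-1)(1+\gamma)wh<|P_j|(1+\gamma)w_jh_j+\sum_{i\in L_j}A_i^+,
\]
and we divide by $1+\gamma\ge1$.
\end{proof}

\subsubsection{Counting in an optimal solution}

The next lemma gives the matching lower bound on $\OPT$. It takes the place of
the structure theorem in earlier proofs.

\begin{lemma}\label{lemma:lower}
For every $j\ge0$,
\[
\OPT_{w_j\times h_j}(S_j)\,w_jh_j\le
(1+1/k)^2\Big(\OPT\cdot wh-\sum_{i\in L_j}A_i^-\Big).
\]
\end{lemma}

\begin{proof}
Let $w'=w$ if $w_j=w$, and $w'=\frac{k}{k+1}w_j$ otherwise. In the second case,
(P2) shows that $w/w'$ is an integer and that $w'+2t_j\le w_j$. Define $h'$ in
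the same way. Divide each bin of an optimal packing of $\mathcal{C}$ into tiles
of size $w'\times h'$, and assign each circle of $S_j$ to one tile that contains
its center. Call a tile \emph{busy} if it receives a circle.

The circles assigned to one tile span a width of at most
$\min\{w,\,w'+2t_j\}\le w_j$, and likewise a height of at most $h_j$. So there
are at least $\OPT_{w_j\times h_j}(S_j)$ busy tiles. Each has area at least
$w_jh_j/(1+1/k)^2$.

Consider a busy tile and a circle $i\in L_j$ in the same bin. The tile contains
the center of another circle, which lies outside circle $i$. By~(P1), the
diameter of the tile is at most $k^4t_j\le\delta_i$. So the tile does not meet
the inner circle of $i$. The inner circles are pairwise disjoint and lie in the
bins, and thus the busy tiles have total area at most
$\OPT\cdot wh-\sum_{i\in L_j}A_i^-$.
\end{proof}

\subsubsection{Obtaining the scheme}

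The two counts differ by the areas $A_i^+-A_i^-$. A good shift makes their sum
small.

\begin{lemma}\label{lemma:shift}
For some shift $s$, we have
$\sum_{i\in\mathcal{C}}(A_i^+-A_i^-)\le\OPT\cdot wh/k$.
\end{lemma}

\begin{proof}
Fix a circle $i$, and let $\tau=t_{\ell+1}$, where $i\in S_\ell$. Then
$\tau<r_i$ and $\delta_i=k^4\tau$. The difference $A_i^+-A_i^-$ equals
$4\pi r_i\delta_i$ if $\delta_i\le r_i$, and is at most $4\pi\delta_i^2$
otherwise. In both cases it is at most $4\pi k^8r_i\tau$.

Now let $s$ vary. Since $\tau=k^ew$ for an integer $e\equiv s\pmod K$, the $K$
shifts give distinct terms of a geometric progression of ratio $k$, all smaller
than $r_i$. These terms add up to at most~$2r_i$. So the average of
$A_i^+-A_i^-$ over the shifts is at most $8k^8\pi r_i^2/K=\pi r_i^2/k$. Sum over
$i$, and use $\sum_i\pi r_i^2\le\OPT\cdot wh$.
\end{proof}

\begin{lemma}\label{lemma:time}
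For fixed $k$, Algorithm~1 runs in polynomial time.
\end{lemma}

\begin{proof}
Let $\rho$ be the least radius. Then $\lambda=\log_2((w+h)/\rho)$ is at most
linear in the size of the instance. Since $t_J\ge\rho$, we have $J=O(\lambda)$,
and (P2) gives $w_j,h_j\ge\rho$ for all $j\le J$. Thus Lemma~\ref{lemma:large}
is called $O(\lambda)$ times, on instances of polynomial size. At most $n$ cells
are filled in total. Each of them causes at most $2\lambda$ subdivisions in
step~\ref{step:place}, and yields at most $k^{2K}$ cells in step~\ref{step:cut}.
The coordinates of all corners are integer multiples of $w_{J+1}$ or of
$(1+\gamma)h_{J+1}$, so they have polynomial bit-size. Finally, a cell meets
circle $i$ exactly when its squared distance to the center, a rational number,
is less than $r_i^2$.
\end{proof}

The main theorem now follows by putting the estimates together.

\begin{theorem}\label{theorem:main}
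Fix $\varepsilon>0$. Given an instance $(\mathcal{C},w,h)$ and a number
$\gamma>0$, we can find a packing of $\mathcal{C}$ with rational centers into at
most $\lceil(1+\varepsilon)\OPT_{w\times h}(\mathcal{C})\rceil$ bins of size
$w\times(1+\gamma)h$, in time polynomial in the size of the instance and in
$\log1/\gamma$.
\end{theorem}

\begin{proof}
Let $k=\max\{5,\lceil5/\varepsilon\rceil\}$. Run Algorithm~1 with each of the
$K$ shifts, and return a packing with the fewest bins. By
Lemma~\ref{lemma:time}, this takes polynomial time. Suppose that the run with
the shift of Lemma~\ref{lemma:shift} opens $m$ bins, the last one in
iteration~$j$. Lemma~\ref{lemma:upper}, inequality~\eqref{eq:level} and
Lemma~\ref{lemma:lower} give the first line below, and Lemma~\ref{lemma:shift}
gives the third:
\begin{align*}
(m-1)\,wh
&<(1+1/k)^3\Big(\OPT\cdot wh-\sum_{i\in L_j}A_i^-\Big)+\sum_{i\in L_j}A_i^+\\
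&\le(1+1/k)^3\,\OPT\cdot wh+\sum_{i\in\mathcal{C}}(A_i^+-A_i^-)\\
&\le\big((1+1/k)^3+1/k\big)\,\OPT\cdot wh .
\end{align*}
Since $k\ge5$, the last factor in parentheses is at most
$1+5/k\le1+\varepsilon$. Hence $m-1<(1+\varepsilon)\OPT$, that is,
$m\le\lceil(1+\varepsilon)\OPT\rceil$.
\end{proof}

We also recover the result for strip packing~\cite[Theorem~3]{MiyazawaPSSW16}.

\begin{corollary}
Fix $0<\varepsilon\le1$, and let $H$ be the least height of a packing of
$\mathcal{C}$ into a strip of width~$1$. We can find in polynomial time a
packing into this strip of height at most $(1+\varepsilon)H+O(1/\varepsilon)$.
\end{corollary}

\begin{proof}
Let $u=\lceil5/\varepsilon\rceil$, and cut an optimal packing into slabs of
height $u$. The circles centered in one slab fit in a bin of size
$1\times(u+1)$, so $\OPT_{1\times(u+1)}(\mathcal{C})\le H/u+1$. Apply
Theorem~\ref{theorem:main} with accuracy $1/u$ and $\gamma=1/(u+1)$, and stack
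the bins. The height is at most
$(u+2)\big((1+1/u)(H/u+1)+1\big)\le(1+5/u)H+O(u)$.
\end{proof}

\section{Final Remarks}\label{sec:conclusion}

The APTAS for circle bin packing needs a hierarchy of grids in its output, but
not in the solution to which the output is compared. The reason is that all
circles must be packed: the levels before the critical one are the same in both
packings, so their areas cancel up to the margins. This argument does not apply
as it stands to knapsack problems, where the items have to be selected. We have
also not revisited the further results of~\cite{MiyazawaPSSW16} on packing into
exactly $\OPT$ augmented bins and on other shapes.

Our constants were chosen to keep the proof short. The radii within a level may
differ by a factor of $(1/\varepsilon)^{O(1/\varepsilon^9)}$, against
$(1/\varepsilon)^{O(1/\varepsilon)}$ in~\cite{MiyazawaPSSW16}, so the running
time depends more heavily on~$\varepsilon$. The dynamic program in
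Lemma~\ref{lemma:large} is the only step where the degree of the polynomial
depends on~$\varepsilon$. One can remove that dependence by using integer
programming in fixed dimension~\cite{Lenstra83} instead, as is done
in~\cite{MiyazawaPSSW16}.

\end{document}
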